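\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{shuffle}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\un}{\mathbf 1}
\newcommand{\MKW}{\mathcal H^A_{\mathrm{MKW}}}

\begin{document}

\title[Extension of rough paths from finite sets of times]{Extension of rough paths from finite sets of times\\ and planar forest expansions}
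\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the extension theorem of Curry, Ebrahimi-Fard, Manchon and Munthe-Kaas for rough paths over a combinatorial Hopf algebra, including its explicit estimate. On a finite set of times an extension can be written down as a product. A halving inequality bounds it independently of the set, and the finite intersection property then yields an extension on the real line. The same inequality gives uniqueness, the character property and the estimate. No sewing lemma, convergence of Riemann sums or continuity argument is needed. We also recover the Gevrey bound for planar forest expansions on homogeneous spaces, and their convergence in the Lipschitz case, without arborification or the neo-classical inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Consider on a manifold $\mathcal M$ the equation
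\begin{equation}\label{eq:control}
	dY_t=\sum_{a=1}^d \# f_a(Y_t)\,dX^a_t,
\end{equation}
where the $\#f_a$ are vector fields and the control $X$ is $\gamma$-H\"older continuous. The coefficients in the Taylor expansion of a solution play the role of iterated integrals of $X$. They are indexed by words in the theory of T.~Lyons \cite{L98}, and by rooted forests in that of M.~Gubinelli \cite{G10}. When $\mathcal M$ is a homogeneous space, C.~Curry, K.~Ebrahimi-Fard, D.~Manchon and H.~Z.~Munthe-Kaas \cite{CEMM} index them by planar forests. Their extension theorem \cite[Theorem 4.4]{CEMM} covers the three cases at once. Over any non-degenerate commutative combinatorial Hopf algebra, it says that the coefficients of degree at most $1/\gamma$ determine all the others, and it bounds the latter explicitly. The purpose of this article is to simplify the proof of that result (Theorem \ref{thm:main} below).

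\medskip

The usual proofs construct the extension as a limit of Riemann sums or products. Lyons \cite[Theorem 2.2.1]{L98} bounds the products by removing points from a partition, and then shows that they form a Cauchy family. In \cite{G10}, \cite{CEMM} and \cite[Proposition 4.5]{BZ22} one adds a degree at a time by means of the sewing lemma \cite{G04,FP06}. In \cite{CEMM} this involves building an almost additive germ, computing its defect, proving that its dyadic sums converge, and extending additivity of the limit from midpoints to rational points and then to all points. A further subdivision argument gives the character property. D.~Feyel, A.~de La Pradelle and G.~Mokobodzki \cite{FPM08} treat all degrees together with a multiplicative sewing lemma, whose proof passes through the same stages of convergence, midpoints, rational points and continuity. For geometric rough paths one can also approximate by geodesics of the free nilpotent group \cite[Chapter 9]{FV10}.

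\medskip

None of these steps is used here. Each instance of Chen's relation involves just three times, and is a closed condition for pointwise convergence. By Tychonoff's theorem it is therefore enough to solve the problem on each \textsl{finite} set of times, with bounds that do not depend on the set. On a finite set, an ordered product satisfies Chen's relation exactly and in every degree. The only estimate left is the observation that a finite number $M$ with $M\le 2^{1-\theta}M+K$, where $\theta>1$, is at most $K/(1-2^{1-\theta})$. We apply it three times: for the bound on finite sets, for uniqueness, and for the explicit estimate. The character property is then uniqueness on the tensor square of the Hopf algebra.

\medskip

Several ingredients have precedents. The closest is A.~M.~Davie's existence proof for rough differential equations \cite{D07}, which combines a uniform bound on Euler schemes with extraction of a subsequence and extension by continuity. The splitting of a discrete interval into two short pieces and one step is taken from the proof of his Lemma 2.4. Related discrete sewing bounds appear in \cite{LT19}. The midpoint recursion for the constants is found in \cite{FPM08} and \cite{G10}, and the appendix of \cite{FPM08} uses an ultrafilter to pass from rational to full additivity. Our contribution is the arrangement of the argument: we bound the products themselves and let the set of times range over all finite sets, so that neither a Cauchy estimate nor an upgrade of Chen's relation is required. We know of no reference for the tensor square argument, although it may well have been noticed before. The compactness step relies on the homogeneous components being finite-dimensional, as they are in \cite{CEMM}. We make no claim about Banach-valued rough paths.

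\medskip

The paper is organised as follows. Section \ref{sec:setting} contains the definitions and the statement of the extension theorem, and Section \ref{sec:proof} contains its entire proof. Section \ref{sec:planar} is an application. There we derive the other analytic result of \cite{CEMM}, the Gevrey bound for the planar forest expansion of \eqref{eq:control} and its convergence for $\gamma=1$. No result of \cite{CEMM} is used in the proofs.

\section{Rough paths over combinatorial Hopf algebras}
\label{sec:setting}

We recall the setting of \cite[Sections 3 and 4]{CEMM}. Throughout, scalars are real, $\gamma\in\,]0,1]$ and $N:=\lfloor 1/\gamma\rfloor$. Thus $\gamma n>1$ for every integer $n>N$.

\subsection{Convolution and inverse factorials}
\label{ssec:conv}

Let $\cH=\bigoplus_{n\ge0}\cH_n$ be a connected graded Hopf algebra with unit $\un$ and counit $\varepsilon$, and put $\cH^{(N)}:=\bigoplus_{n\le N}\cH_n$. For $\sigma$ homogeneous of degree $|\sigma|\ge1$ we write
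\[
	\Delta\sigma=\sum_{(\sigma)}\sigma_1\otimes\sigma_2
	=\sigma\otimes\un+\un\otimes\sigma+\sideset{}{'}\sum_{(\sigma)}\sigma'\otimes\sigma'',
\]
where $\sigma'$ and $\sigma''$ have positive degrees adding up to $|\sigma|$. The linear forms $x$ on $\cH$ with $\langle x,\un\rangle=1$ make up a group $\cG$ under the convolution $x*y:=(x\otimes y)\circ\Delta$. Its unit is $\varepsilon$, and
\begin{equation}\label{eq:inverse}
	x^{-1}=\sum_{k\ge0}(\varepsilon-x)^{*k},
\end{equation}
the sum being finite on each $\cH_n$. Elements of $\cG$ need not be characters. The group $\cG^{(N)}$ of such forms on $\cH^{(N)}$ is defined likewise, and restriction $\cG\to\cG^{(N)}$ is a group morphism.

\smallskip

One calls $\cH$ \textsl{combinatorial} if $\dim\cH_n$ is finite and grows at most exponentially, and $\cH$ is given a homogeneous basis $\cB=\bigsqcup_n\cB_n$, with $\cB_0=\{\un\}$, in which the product and coproduct have non-negative integer structure constants. Sweedler sums are then expanded in this basis, with repetitions. One calls $\cH$ \textsl{non-degenerate} if no element of $\cB$ of degree at least two is primitive. The linear forms $q$ and $q_\gamma$ are defined by $q=1$ on $\cB_0\cup\cB_1$, by $q_\gamma=q$ on $\cH^{(N)}$, and by
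\begin{align}
	q(\sigma)&=\frac1{2^{|\sigma|}-2}\sideset{}{'}\sum_{(\sigma)}q(\sigma')q(\sigma'')&&\text{for }|\sigma|\ge2,\label{eq:q}\\
	q_\gamma(\sigma)&=\frac1{2^{\gamma|\sigma|}-2}\sideset{}{'}\sum_{(\sigma)}q_\gamma(\sigma')q_\gamma(\sigma'')&&\text{for }|\sigma|>N.\label{eq:qgamma}
\end{align}
In the non-degenerate case these sums are non-empty for $\sigma\in\cB$. By induction $q$ and $q_\gamma$ are then positive on $\cB$, and we set $\sigma!:=1/q(\sigma)$.

\subsection{The extension theorem}

It is convenient to have a name for the part of the definition of a rough path that does not involve the product of $\cH$.

\begin{definition}
A \emph{Chen family} on a set $I\subset\R$ is a family $\X=(\X_{st})_{s,t\in I}$ in $\cG$ such that
\begin{equation}\label{eq:chen}
	\X_{su}*\X_{ut}=\X_{st}
\end{equation}
for all $s,u,t\in I$. For homogeneous $\sigma$, let $\|\X\|_\sigma\in[0,\infty]$ be the least constant such that
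\[
	|\langle\X_{st},\sigma\rangle|\le\|\X\|_\sigma\,|t-s|^{\gamma|\sigma|}
\]
for all $s,t\in I$, with $0^0=1$. The family is \emph{$\gamma$-regular} if all these constants are finite. A \emph{$\gamma$-regular $\cH$-rough path} is a $\gamma$-regular Chen family on $\R$ which also satisfies
\begin{equation}\label{eq:char}
	\langle\X_{st},\sigma\tau\rangle=\langle\X_{st},\sigma\rangle\langle\X_{st},\tau\rangle
\end{equation}
for all $\sigma,\tau\in\cH$. The \emph{$N$-truncated} version is obtained by replacing $\cG$ with $\cG^{(N)}$ and requiring \eqref{eq:char} for $|\sigma|+|\tau|\le N$ only.
\end{definition}

\noindent The times in \eqref{eq:chen} may come in any order. In particular $\X_{ss}=\varepsilon$ and $\X_{ts}=\X_{st}^{-1}$.

\begin{theorem}[{\cite[Theorem 4.4]{CEMM}}]\label{thm:main}
Let $\cH$ be a non-degenerate commutative combinatorial Hopf algebra, and let $\X$ be a $\gamma$-regular $N$-truncated $\cH$-rough path. There is exactly one $\gamma$-regular $\cH$-rough path $\Y$ whose restriction to $\cH^{(N)}$ is $\X$. For some $c>0$, it satisfies
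\begin{equation}\label{eq:main}
	|\langle\Y_{st},\sigma\rangle|\le c^{|\sigma|}q_\gamma(\sigma)\,|t-s|^{\gamma|\sigma|}
\end{equation}
for all $\sigma\in\cB$ and all $s,t\in\R$.
\end{theorem}

\section{Proof of the extension theorem}
\label{sec:proof}

We first isolate the halving inequality. We then treat finite sets of times, prove uniqueness and the character property, and conclude by compactness.

\subsection{Halving}

\begin{lemma}\label{lem:halving}
Let $\theta>1$, $K\ge0$ and $I\subset\R$. Let $f\colon I\times I\to\R$ satisfy $|f(s,t)|\le M|t-s|^\theta$ for some finite $M$. Suppose that for all $s\ne t$ in $I$ there are $u,v\in I$ with $|u-s|\le\frac12|t-s|$, $|t-v|\le\frac12|t-s|$ and
\[
	|f(s,t)-f(s,u)-f(v,t)|\le K|t-s|^\theta.
\]
Then one can take $M=K/(1-2^{1-\theta})$.
\end{lemma}

\begin{proof}
By the triangle inequality, the least admissible $M\ge 0$ satisfies $M\le2\cdot2^{-\theta}M+K$.
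\end{proof}

\subsection{Finite sets of times}

Let $\X$ be as in Theorem \ref{thm:main}, and let $\Z_{st}\in\cG$ be the extension of $\X_{st}$ by zero in degrees above $N$. For a finite set $P=\{t_0<\dots<t_k\}$, put
\[
	x_{t_0}:=\varepsilon,\qquad x_{t_i}:=\Z_{t_0t_1}*\dots*\Z_{t_{i-1}t_i},\qquad
	\X^P_{st}:=x_s^{-1}*x_t\quad(s,t\in P).
\]
Clearly $\X^P$ is a Chen family on $P$. It agrees with $\X$ on $\cH^{(N)}$, because $x_t$ restricts there to $\X_{t_0t}$.

If $u$ and $v$ are neighbours in $P$, then $\X^P_{uv}$ is either $\Z_{uv}$ or $\Z_{vu}^{-1}$. By \eqref{eq:inverse}, $\langle\Z_{vu}^{-1},\sigma\rangle$ is a fixed linear combination of products of coefficients of $\Z_{vu}$ whose degrees add up to $|\sigma|$. Hence there are constants $a(\sigma)$, independent of $P$, such that
\begin{equation}\label{eq:step}
	|\langle\X^P_{uv},\sigma\rangle|\le a(\sigma)\,|v-u|^{\gamma|\sigma|}
	\qquad\text{for $\sigma\in\cB$ and neighbours $u,v\in P$.}
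\end{equation}

\begin{proposition}\label{prop:finite}
For each $\sigma\in\cB$ there is a constant $b(\sigma)$ such that $\|\X^P\|_\sigma\le b(\sigma)$ for every finite set $P$.
\end{proposition}

\begin{proof}
We use induction on $n=|\sigma|$. For $n\le N$ take $b(\sigma)=\|\X\|_\sigma$. Let $n>N$ and $f(s,t):=\langle\X^P_{st},\sigma\rangle$. Given $s\neq t$ in $P$, walk through $P$ from $s$ to $t$. Let $v$ be the first point strictly beyond the midpoint $(s+t)/2$, and let $u$ be the point visited just before $v$. Then $|u-s|$ and $|t-v|$ are at most $\frac12|t-s|$, and $|v-u|\le|t-s|$.

Evaluate $\X^P_{st}=\X^P_{su}*\X^P_{uv}*\X^P_{vt}$ on $\sigma$. In the iterated coproduct $\sum\sigma_1\otimes\sigma_2\otimes\sigma_3$, the only terms with $|\sigma_1|=n$ or $|\sigma_3|=n$ are $\sigma\otimes\un\otimes\un$ and $\un\otimes\un\otimes\sigma$. They contribute $f(s,u)$ and $f(v,t)$. The induction hypothesis and \eqref{eq:step} bound all the other terms, so that
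\[
	|f(s,t)-f(s,u)-f(v,t)|\le K|t-s|^{\gamma n},\qquad
	K:=\sum_{|\sigma_1|,|\sigma_3|<n}b(\sigma_1)\,a(\sigma_2)\,b(\sigma_3).
\]
Since $P$ is finite and $f(s,s)=0$, we have $\|\X^P\|_\sigma<\infty$. Lemma \ref{lem:halving} therefore allows the choice $b(\sigma)=K/(1-2^{1-\gamma n})$, which does not depend on $P$.
\end{proof}

\subsection{Uniqueness and the character property}

\begin{proposition}\label{prop:unique}
Over any connected graded Hopf algebra $\cH$, two $\gamma$-regular Chen families $\Y,\Y'$ on $\R$ which agree on $\cH^{(N)}$ are equal.
\end{proposition}

\begin{proof}
Suppose that they agree in all degrees below some $n>N$. Let $\sigma\in\cH_n$ and $f(s,t):=\langle\Y_{st}-\Y'_{st},\sigma\rangle$. When we subtract the two Chen relations, the terms coming from the reduced coproduct cancel, leaving $f(s,t)=f(s,u)+f(u,t)$. Lemma \ref{lem:halving}, with $\theta=\gamma n$, $u=v=(s+t)/2$ and $K=0$, gives $f=0$.
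\end{proof}

\begin{corollary}\label{cor:char}
If a $\gamma$-regular Chen family $\Y$ on $\R$ satisfies \eqref{eq:char} for $|\sigma|+|\tau|\le N$, then it is a rough path.
\end{corollary}

\begin{proof}
The product $m\colon\cH\otimes\cH\to\cH$ is a morphism of graded coalgebras. Hence $(\Y_{st}\circ m)$ and $(\Y_{st}\otimes\Y_{st})$ are both $\gamma$-regular Chen families over the connected graded Hopf algebra $\cH\otimes\cH$. They agree in total degree at most $N$, so they are equal by Proposition \ref{prop:unique}.
\end{proof}

\subsection{Passage to the real line}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cK$ be the set of all families $(\Y_{st})_{s,t\in\R}$ of linear forms on $\cH$ which restrict to $\X$ on $\cH^{(N)}$ and satisfy $|\langle\Y_{st},\sigma\rangle|\le b(\sigma)|t-s|^{\gamma|\sigma|}$ for all $\sigma\in\cB$. In the coordinates $\langle\Y_{st},\sigma\rangle$ this set is a product of points and compact intervals. It is thus compact in the product topology, by Tychonoff's theorem.

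For a finite set $P$, let $\cK_P\subset\cK$ consist of the families satisfying \eqref{eq:chen} for $s,u,t\in P$. This subset is closed, being defined by polynomial equations in finitely many coordinates each. By Proposition \ref{prop:finite}, it contains the family equal to $\X^P$ on $P\times P$ and to $\Z$ elsewhere. Since $\cK_{P\cup Q}\subset\cK_P\cap\cK_Q$, the sets $\cK_P$ have the finite intersection property, so they have a common point $\Y$. This is a $\gamma$-regular Chen family on $\R$ extending $\X$. It is a rough path by Corollary \ref{cor:char}, and it is unique by Proposition \ref{prop:unique}.

It remains to prove \eqref{eq:main}. The sets $\cB_n$ are finite and $q$ is positive on them, so we can choose $c>0$ such that \eqref{eq:main} holds for $|\sigma|\le N$. Let $\sigma\in\cB_n$ with $n>N$, and assume \eqref{eq:main} in lower degrees. For $f(s,t):=\langle\Y_{st},\sigma\rangle$ and $u=(s+t)/2$, Chen's relation and \eqref{eq:qgamma} give
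\begin{align*}
	|f(s,t)-f(s,u)-f(u,t)|
	&\le c^n\,\Big|\frac{t-s}2\Big|^{\gamma n}\sideset{}{'}\sum_{(\sigma)}q_\gamma(\sigma')q_\gamma(\sigma'')\\
	&=(1-2^{1-\gamma n})\,c^nq_\gamma(\sigma)\,|t-s|^{\gamma n}.
\end{align*}
Lemma \ref{lem:halving} with $v=u$ yields $\|\Y\|_\sigma\le c^nq_\gamma(\sigma)$.
\end{proof}

\begin{remark}\rm
The convergence of Riemann products, with which the usual proofs begin, is a by-product. Complete each $\X^P$ by $\Z$ as above. This gives a net in the compact set $\cK$, directed by inclusion of finite sets. Any cluster point lies in every $\cK_P$, and so equals $\Y$ by uniqueness. Hence $\langle\X^P_{st},\sigma\rangle\to\langle\Y_{st},\sigma\rangle$ under refinement of $P$.
\end{remark}

\section{Planar forest expansions on homogeneous spaces}
\label{sec:planar}

We now deduce the results of \cite[Paragraph 8.3]{CEMM}. The route taken there bounds $q_\gamma$ on words by the neo-classical inequality, transports the bound to planar forests by arborification, and identifies the planar factorial through volumes of polytopes. All this can be replaced by one binomial identity.

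\subsection{Factorial decay}

Let $\cH$ be combinatorial and non-degenerate. Let $\alpha$ be the linear form equal to $1$ on $\cB_1$ and to $0$ on the rest of $\cB$. The convolution exponential $\exp^*\alpha$ equals $\alpha^{*n}/n!$ on $\cH_n$. Its convolution square is $\exp^*(2\alpha)$, which is $2^n\exp^*\alpha$ on $\cH_n$. This is the recursion \eqref{eq:q}, so $q=\exp^*\alpha$. The identity $\alpha^{*k}*\alpha^{*(n-k)}=\alpha^{*n}$ now reads
\begin{equation}\label{eq:binom}
	\sum_{(\sigma),\ |\sigma_1|=k}q(\sigma_1)q(\sigma_2)=\binom nk q(\sigma)
	\qquad(\sigma\in\cH_n,\ 0\le k\le n),
\end{equation}
a form of the binomial formula of \cite{G10,CEMM}. Moreover $q$ is a character, by Corollary \ref{cor:char} with $\gamma=N=1$ applied to the Chen family $\exp^*\big((t-s)\alpha\big)$.

\begin{proposition}\label{prop:decay}
Let $\kappa:=(1-2^{1-\gamma(N+1)})^{-1}$. For $n\ge1$ and $\sigma\in\cB_n$,
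\[
	q_\gamma(\sigma)\le(4\kappa)^{n-1}\,\frac{(n!)^{1-\gamma}}{\sigma!}.
\]
\end{proposition}

\begin{proof}
Define $\rho_1=1$ and $\rho_n=\kappa\sum_{k=1}^{n-1}\rho_k\rho_{n-k}$. Then $\rho_n/\kappa^{n-1}$ is the $(n-1)$-th Catalan number, so $1\le\rho_n\le(4\kappa)^{n-1}$. We show by induction that $q_\gamma(\sigma)\le\rho_n(n!)^{1-\gamma}q(\sigma)$. This is clear for $n\le N$. For $n>N$, equations \eqref{eq:qgamma} and \eqref{eq:binom} give
\[
	q_\gamma(\sigma)\le\frac{(n!)^{1-\gamma}q(\sigma)}{2^{\gamma n}-2}\sum_{k=1}^{n-1}\binom nk^{\gamma}\rho_k\rho_{n-k}.
\]
We conclude with $\binom nk^\gamma\le2^{\gamma n}\le\kappa\,(2^{\gamma n}-2)$.
\end{proof}

\noindent The same crude bound on binomial coefficients is used in \cite{FPM08}. A comparable estimate is obtained in \cite[Paragraph 4.3]{CEMM} under the additional assumption that $\cH$ has a combinatorial morphism to a shuffle algebra.

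\subsection{The planar factorial}

Let $A=\{1,\dots,d\}$. The Hopf algebra $\MKW$ of Munthe-Kaas and Wright \cite{MW08} has as basis the planar rooted forests with vertices decorated by $A$, graded by the number of vertices. There are $\frac{d^n}{n+1}\binom{2n}n\le(4d)^n$ of them in degree $n$. The product is the shuffle $\shuffle$ of forests viewed as words in trees. Write $B_a^+(\tau)$ for the tree obtained by attaching the forest $\tau$ to a new root decorated by $a$. The coproduct is defined by $\Delta\un=\un\otimes\un$ and
\begin{equation}\label{eq:mkw}
	\Delta\sigma=\sigma\otimes\un+\sum_{(\omega),(\tau)}(\omega_1\shuffle\tau_1)\otimes\omega_2B_a^+(\tau_2)
	\qquad\text{for }\sigma=\omega B_a^+(\tau).
\end{equation}
Rough paths over $\MKW$ are the \textsl{planarly branched rough paths} of \cite{CEMM}.

The part of \eqref{eq:mkw} whose right-hand factor has degree one is $(\omega\shuffle\tau)\otimes B_a^+(\un)$. It is non-zero, so $\MKW$ is non-degenerate. Since $q$ is a character, \eqref{eq:binom} with $k=n-1$ gives $|\sigma|\,q(\sigma)=q(\omega)q(\tau)$, that is, $\sigma!=|\sigma|\,\omega!\,\tau!$. A forest with $k$ trees has at least $k$ vertices, so by iteration
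\begin{equation}\label{eq:fact}
	\sigma!\ge k!\,\nu_1!\cdots\nu_k!\qquad\text{for }\sigma=B^+_{a_1}(\nu_1)\cdots B^+_{a_k}(\nu_k).
\end{equation}

\subsection{Cauchy estimates and convergence}

Let $\mathcal M$ be an $m$-dimensional homogeneous space of a Lie group with Lie algebra $\mathfrak g$. Fix a basis $E_1,\dots,E_\ell$ of $\mathfrak g$, and denote the induced vector fields on $\mathcal M$ by the same letters. Let $f_a=\sum_\beta f_a^\beta E_\beta$, for $a\in A$, be analytic maps from $\mathcal M$ to $\mathfrak g$. The vector fields in \eqref{eq:control} are given by the same sums. The elementary differential operators are defined by $D_\un=\mathrm{Id}$ and, for $\sigma$ as in \eqref{eq:fact},
\begin{equation}\label{eq:elem}
	D_\sigma=\sum_{\boldsymbol\beta\in\{1,\dots,\ell\}^k}f_\sigma^{\boldsymbol\beta}\;E_{\beta_1}\circ\dots\circ E_{\beta_k},
	\qquad f_\sigma^{\boldsymbol\beta}=\prod_{j=1}^k\big(D_{\nu_j}f_{a_j}^{\beta_j}\big).
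\end{equation}
These are the operators written $\#\mathcal F_\sigma$ in \cite{CEMM}. We sum over all multi-indices, so that no reordering in the enveloping algebra is involved. The formal solution of \eqref{eq:control} attached to a planarly branched rough path $\Y$ is the series $\sum_\sigma\langle\Y_{st},\sigma\rangle D_\sigma$.

\smallskip

In an analytic chart around a given point, write $E_\beta=\sum_i\xi_\beta^i\partial_i$. Let $\cV\subset\mathring\cU$ and $\cU$ be compact neighbourhoods of that point in $\mathbb C^m$, such that the $f_a^\beta$ and $\xi^i_\beta$ extend holomorphically to $\mathring\cU$ and are bounded on $\cU$. Let $\|f\|$ and $\|\xi\|$ be their suprema over $\cU$ and over all indices. Choose $r>0$ so that $\cU$ contains every open polydisc of radius $r$ centred in $\cV$, and put $C:=e\,m\ell\|\xi\|/r$. Denote by $\|\cdot\|_\cW$ the supremum norm on a set $\cW$. For a differential operator $D$, let $\|D\|_{\cU,\cV}$ be the supremum of $\|D\psi\|_\cV$ over the functions $\psi$ holomorphic on $\mathring\cU$ with $\|\psi\|_\cU\le1$.

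The next estimate is proved by the classical shrinking of domains, as in \cite[Paragraphs 8.2 and 8.3]{CEMM}. We include the argument for completeness.

\begin{proposition}\label{prop:cauchy}
For $\sigma$ as in \eqref{eq:fact},
\[
	\|f_\sigma^{\boldsymbol\beta}\|_\cV\le\nu_1!\cdots\nu_k!\,C^{|\sigma|-k}\|f\|^{|\sigma|},
	\qquad
	\|D_\sigma\|_{\cU,\cV}\le\sigma!\,\big(C\|f\|\big)^{|\sigma|}.
\]
\end{proposition}

\begin{proof}
Let $k\ge1$. Put $\cW_0=\cV$, and for $1\le j\le k$ let $\cW_j$ be the union of the open polydiscs of radius $jr/k$ centred in $\cV$. Cauchy's inequality gives $\|E_\beta\psi\|_{\cW_{j-1}}\le(km\|\xi\|/r)\|\psi\|_{\cW_j}$. As $k^k\le e^kk!$, it follows that
\[
	\|E_{\beta_1}\circ\dots\circ E_{\beta_k}\|_{\cU,\cV}\le k!\,(C/\ell)^k.
\]
We now use induction on $|\sigma|$, the empty forest being trivial. The second estimate for $\nu_1,\dots,\nu_k$ gives the first for $\sigma$, by \eqref{eq:elem}. Summing over the $\ell^k$ multi-indices, we get
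\[
	\|D_\sigma\|_{\cU,\cV}\le k!\,\nu_1!\cdots\nu_k!\,(C\|f\|)^{|\sigma|},
\]
and \eqref{eq:fact} finishes the proof.
\end{proof}

\begin{corollary}
Let $\Y$ be a $\gamma$-regular planarly branched rough path. There is a constant $L>0$ such that, for all $n\ge0$ and $s,t\in\R$,
\[
	\sum_{|\sigma|=n}|\langle\Y_{st},\sigma\rangle|\,\|D_\sigma\|_{\cU,\cV}\le L^n(n!)^{1-\gamma}|t-s|^{\gamma n}.
\]
The formal solution is thus dominated by a series of Gevrey type $1-\gamma$ in $|t-s|^\gamma$. If $\gamma=1$, it converges absolutely in the norm $\|\cdot\|_{\cU,\cV}$ for $|t-s|<1/L$.
\end{corollary}

\begin{proof}
The path $\Y$ is the unique extension of its own truncation, so it satisfies \eqref{eq:main}. Combine this with Propositions \ref{prop:decay} and \ref{prop:cauchy}. The factors $\sigma!$ cancel, and there are at most $(4d)^n$ forests of degree $n$. Any positive $L\ge16\,d\,c\,\kappa\,C\|f\|$ will do.
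\end{proof}

\end{document}
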